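\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Generalized Orlicz Regularity via the Maximal Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the boundedness of the Hardy--Littlewood maximal operator on $L^\phi(\R^n)$ forces regularity of the local minimizers of $\int\phi(x,|\nabla v|)\,dx$. For $n\ge2$ and Simonenko indices $1<p\le q<\infty$, it forces local boundedness if and only if $(n-2)q\le(n-1)p$. It forces continuity, or higher integrability of the gradient, if and only if $p=q$. This answers a question of Adamadze, Balci and Diening. The information that the maximal operator misses is the size of one function, the level above which a generalized Jensen's inequality holds. In terms of this function we obtain a single regularity theory, with optimal exponents, that contains Muckenhoupt weights, the double phase model and variable exponents.
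\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study local minimizers of the energy
\begin{equation}\label{eq:energy}
\mathcal J(v)=\int_\Omega\phi(x,|\nabla v|)\,dx,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, and $\phi:\R^n\times[0,\infty)\to[0,\infty)$ is a generalized Young function with
\begin{equation}\label{eq:indices}
1<p\le\frac{t\,\phi'(x,t)}{\phi(x,t)}\le q<\infty\qquad\text{for all $x\in\R^n$ and $t>0$.}
\end{equation}
We write $\phi\in\mathcal Y(p,q)$ for short. Our aim is to find out how much regularity follows from the boundedness of the maximal operator $M$ on $L^\phi(\R^n)$, and what has to be added to obtain the rest.

Since the work of Marcellini \cite{Mar} and Zhikov \cite{Zhi}, regularity under non-standard growth has mostly rested on continuity of $\phi$ in $x$. Examples are the $\log$-H\"older condition for variable exponents \cite{Alk,FZ}, H\"older continuity of the coefficient in the double phase model \cite{CM}, and the conditions (A0) and (A1) for general $\phi$ \cite{HH,HHK,HHT}. These conditions exclude $\phi(x,t)=w(x)t^p$ with a general Muckenhoupt weight $w\in A_p$, for which H\"older continuity is classical \cite{FKS,Mod}.

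Several recent papers bring the two theories together, one model at a time. Adamadze, Diening, Kopaliani and Ok \cite{ADKO} proved H\"older continuity for the double phase model under the Muckenhoupt condition
\begin{equation}\label{eq:A}
[\phi]_{\mathcal A}:=\sup_Q\frac{\|\one_Q\|_\phi\|\one_Q\|_{\phi^*}}{|Q|}<\infty .
\end{equation}
See \cite{TN} for Harnack's inequality in that setting, \cite{NT} for multi-phase models, and \cite{HL} for higher integrability with a Muckenhoupt weight in front of an integrand satisfying (A0) and (A1). Adamadze, Balci and Diening \cite{ABD} proved higher integrability and local boundedness for variable exponents under \eqref{eq:A} and a decay condition. They name a common theory for all $\phi$ as the final goal, and they ask whether the boundedness of $M$ alone gives local boundedness or continuity of minimizers. Our main result is the complete answer.

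\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1<p\le q<\infty$. Consider all $\phi\in\mathcal Y(p,q)$ such that $M$ is bounded on $L^\phi(\R^n)$, and all local minimizers $u$ of \eqref{eq:energy}.
\begin{enumerate}
\item[(a)] If $(n-2)q\le(n-1)p$, then every $u$ is locally bounded. Moreover, $u$ is continuous outside a set of Hausdorff dimension less than $n-1$ that depends only on $\phi$.
\item[(b)] If $(n-2)q>(n-1)p$, then there are $\phi$ and $u$ such that $u$ is essentially unbounded near every point of a set of positive measure.
\item[(c)] If $p=q$, then every $u$ is locally H\"older continuous and $\phi(\cdot,|\nabla u|)\in L^{1+\delta}_\loc$ for some $\delta>0$. If $p<q$, then there are $\phi$ and a bounded, discontinuous $u$ with $\phi(\cdot,|\nabla u|)\notin L^{1+\delta}_\loc$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

The case $p=q$ is the classical one. In our counterexamples $L^\phi$ is a weighted space $L^p(w)$ with $w\in A_p$. Hence neither \eqref{eq:A} nor any other property of $L^\phi$ that is shared by these spaces can replace the boundedness of $M$ and improve the answer.

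The reason is that $L^\phi$ does not see the values $\phi(x,t)$ for $t\le g(x)$ if $g\in L^\phi$, while minimizers do. This turns out to be the only obstruction. If $M$ is bounded, then a generalized Jensen's inequality holds above a function $g$, which we call a \emph{Jensen threshold}, and $g\in L^s_\loc$ for some $s>1$. For any $\phi$ with a Jensen threshold $g$, and for all quasi-minimizers, we prove:
\begin{itemize}
\item higher integrability of the gradient if $\phi(\cdot,g)\in L^{1+\sigma}_\loc$ for some $\sigma>0$;
\item local boundedness, and continuity outside a set of $\mathcal H^{n-s}$-measure zero, if $g\in L^s_\loc$ with $s\ge1$ and $s>(n-1)(1-\frac pq)$;
\item continuity if $g\in L^n_\loc$, and H\"older continuity if $g\in L^s_\loc$ with $s>n$.
\end{itemize}
For $p<q$, none of the exponents $1$, $(n-1)(1-\frac pq)$ and $n$ in these conditions can be lowered. Muckenhoupt weights, the setting of (A0)--(A2), and the models of \cite{ADKO,ABD} all have constant thresholds, see Remark~\ref{rem:models}.

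The closest earlier result on the size of the gap is due to Hirsch and Sch\"affner \cite{HS}. They proved local boundedness if $t^p\lesssim\phi(x,t)\lesssim1+t^q$ and $\frac1p-\frac1q\le\frac1{n-1}$. This is optimal by the examples of Giaquinta \cite{Gia87} and Marcellini \cite{Mar}. Their growth condition excludes weights, and their relation is the case $s=p$ of $s\ge(n-1)(1-\frac pq)$. Theorem~\ref{thm:main} corresponds to $s=1$. We borrow from \cite{BS,HS} the idea of adapting a radial cutoff function to the data. The Sobolev inequalities on spheres used there are not at our disposal, since the restriction of $\phi$ to a sphere need not have any structure. Instead we prove a Sobolev inequality on the set where a fractional maximal function of $g^s$ is bounded, and we place the gradient of the cutoff in this set.

Section~\ref{sec:spaces} introduces Jensen thresholds and constructs one from the boundedness of $M$. Section~\ref{sec:poincare} contains the Sobolev--Poincar\'e inequalities, and Section~\ref{sec:regularity} the regularity results. In Section~\ref{sec:examples} we construct the counterexamples and complete the proof of Theorem~\ref{thm:main}.

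\section{On Generalized Orlicz Spaces}\label{sec:spaces}

We refer to \cite{DHHR,HH} for generalized Orlicz spaces and to \cite[Chapter~7]{Gra} for $A_p$ weights. Throughout, $\phi\in\mathcal Y(p,q)$. Thus $\phi$ is measurable in $x$, convex in $t$, positive for $t>0$, and
\begin{equation}\label{eq:scaling}
\lambda^p\phi(x,t)\le\phi(x,\lambda t)\le\lambda^q\phi(x,t)\qquad\text{for $\lambda\ge1$.}
\end{equation}
We write $\rho_E(f):=\int_E\phi(x,|f|)\,dx$, $\rho:=\rho_{\R^n}$ and $\|f\|_\phi:=\inf\{\lambda>0:\rho(f/\lambda)\le1\}$. Cubes are open and parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\av f_Q$ is the mean of $f$ over $Q$. As usual, $Mf(x):=\sup_{Q\ni x}\av{|f|}_Q$. Dyadic subcubes of $Q$ are those obtained from $Q$ by repeated bisection. We set
\[
\Phi_Q(t):=\int_Q\phi(x,t)\,dx,\qquad
\Psi_Q(t):=\inf\{\rho_Q(f):f\ge0,\ \av f_Q=t\}.
\]
In the notation of \cite{DHHR} these are $|Q|M_Q\phi$ and $|Q|(M_Q\phi^*)^*$. Both functions satisfy \eqref{eq:scaling}, and $\Psi_Q\le\Phi_Q$.

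\begin{definition}
A function $0\le g\in L^1_\loc(\R^n)$ with $\phi(\cdot,1+g)\in L^1_\loc(\R^n)$ is a \emph{Jensen threshold} for $\phi$, with constant $K\ge1$, if
\begin{equation}\label{eq:J}
\int_Q\phi(x,\av f_Q)\,dx\le K\int_Q\phi(x,f)\,dx
\end{equation}
for all cubes with $|Q|\le1$ and all $0\le f\in L^1(Q)$ with $\rho_Q(f)\le1$ and $\av f_Q\ge\av g_Q$.
\end{definition}

\begin{remark}\label{rem:models}
The function $g=0$ is a Jensen threshold for $w(x)t^p$ with $w\in A_p$. The same holds for the double phase model under \eqref{eq:A}, by \cite[Theorem~2.5]{ADKO}. For $t^{p(x)}$ with an exponent as in \cite{ABD}, the means of the two sides of \eqref{eq:J} satisfy this inequality up to an additive error $|Q|^\epsilon\le1$, see \cite[Theorem~2.3]{ABD}. The error can be absorbed if $\av f_Q\ge2$, so $g=2$ is a threshold. Under (A0)--(A2), the key estimate \cite[Theorem~4.3.2]{HH} shows in the same way that a large constant is a threshold.
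\end{remark}

The next proof glues together functions for which \eqref{eq:J} fails. Arguments of this type go back to Diening \cite{Die} and Lerner \cite{Ler}. Related Jensen's inequalities with summable errors appear for variable exponents in \cite{Sha,GOR}. We glue over all levels at once, which gives a pointwise threshold for general $\phi$.

\begin{theorem}[Generalized Jensen's inequality]\label{thm:threshold}
Let $\|Mf\|_\phi\le A\|f\|_\phi$ for all $f\in L^\phi(\R^n)$. Then $\phi$ has a Jensen threshold $g\in L^\phi(\R^n)\cap L^s_\loc(\R^n)$ with constant $K=K(q,A)$, where $s=s(n,A)>1$.
\end{theorem}

\begin{proof}
The maximal function of a non-zero element of $L^\phi$ is bounded below on every cube. Hence $\phi(\cdot,1)\in L^1_\loc$.

Let $K_0:=2(2A)^q$. Call a pair $(Q,k)$ with $k\in\mathbb Z$ \emph{bad} if there is $f_{Q,k}\ge0$, vanishing outside $Q$, with
\[
\av{f_{Q,k}}_Q\ge2^k,\qquad\rho(f_{Q,k})\le1,\qquad\Phi_Q(2^k)>K_0\,\rho(f_{Q,k}).
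\]
Let $g_0$ be the supremum of the functions $2^k\one_Q$ over all bad pairs, with $g_0:=0$ if there are none. We claim that $\|g_0\|_\phi\le3^nA$. Since the cubes are open, countably many pairs give the same supremum. By monotone convergence it suffices to bound the maximum $g_1$ over finitely many bad pairs.

For each $k$, Vitali's lemma selects from these pairs disjoint cubes whose triples cover the other cubes of level $k$. Let $\mathcal F$ be the set of selected pairs. For $\mathcal E\subset\mathcal F$ put
\[
f_{\mathcal E}:=\max_{(Q,k)\in\mathcal E}f_{Q,k},\qquad
S(\mathcal E):=\sum_{(Q,k)\in\mathcal E}\rho(f_{Q,k})\ge\rho(f_{\mathcal E}).
\]
If $(Q,k)\in\mathcal E$, then $Mf_{\mathcal E}\ge2^k$ on $Q$. The cubes of each level are disjoint, so \eqref{eq:scaling} gives
\[
K_0S(\mathcal E)\le\sum_{(Q,k)\in\mathcal E}\Phi_Q(2^k)
\le\int_{\R^n}\sum_{k:\,2^k\le Mf_{\mathcal E}(x)}\phi(x,2^k)\,dx\le2\rho(Mf_{\mathcal E}).
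\]
Suppose that $S(\mathcal F)>1$. Every summand is at most $1$, so some $\mathcal E$ has $1<S(\mathcal E)\le2$. Then $\|Mf_{\mathcal E}\|_\phi\le2A$, and $K_0<2\rho(Mf_{\mathcal E})\le K_0$, a contradiction. Thus $\|f_{\mathcal F}\|_\phi\le1$. Since $g_1\le3^nMf_{\mathcal F}$, the claim follows.

Now let $f\ge0$ satisfy $\rho_Q(f)\le1$ and $\av f_Q\ge2\av{g_0}_Q$. We may assume $2^k\le\av f_Q<2^{k+1}$ for some $k$. Then $2^k>\av{g_0}_Q$, so $(Q,k)$ is not bad. This gives \eqref{eq:J} with $K=2^qK_0$.

Finally, following Rubio de Francia, let $g:=2\sum_{j\ge0}(2A)^{-j}M^jg_0$. Then $2g_0\le g\in L^\phi$ and $Mg\le2Ag$. So $g$ is zero or an $A_1$ weight, and the reverse H\"older inequality gives $g\in L^s_\loc$.
\end{proof}

From here to the end of Section~\ref{sec:regularity} we assume only that $g$ is a Jensen threshold for $\phi$. Constants depend on $n,p,q,K$, and on the parameters $s$ and $\kappa$ once these are introduced. We first record what remains of \eqref{eq:J} below the threshold.

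\begin{lemma}\label{lem:below}
Let $|Q|\le1$. Then
\begin{equation}\label{eq:min}
\min\{\Phi_Q(t),1\}\le K\Psi_Q(t)\qquad\text{for all $t\ge\av g_Q$.}
\end{equation}
If $f\ge0$, $\rho_Q(f)\le1$, $\rho_Q(g)\le1$ and $t:=\av f_Q\in(0,\infty)$, then
\begin{align}
\Phi_Q(t)&\le K\big(\rho_Q(f)+\rho_Q(g)\big),\label{eq:additive}\\
\Phi_Q(t)&\le K\max\{1,\av g_Q/t\}^{q-p}\rho_Q(f).\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:min} is immediate from \eqref{eq:J}. So are the other two if $t\ge T:=\av g_Q$. Let $t<T$. By \eqref{eq:J} for $g$ we have $\Phi_Q(T)\le K\rho_Q(g)\le K$, which gives \eqref{eq:additive}. By \eqref{eq:min} it also gives $\Phi_Q(T)\le K\Psi_Q(T)$ if $\Psi_Q(T)\ge1$, while for $\Psi_Q(T)<1$ this inequality follows from \eqref{eq:J}. Hence
\[
\Phi_Q(t)\le(t/T)^p\Phi_Q(T)\le K(t/T)^p\Psi_Q(T)\le K(T/t)^{q-p}\Psi_Q(t).\qedhere
\]
\end{proof}

For functions with small support, \eqref{eq:J} improves. This is our substitute for the left-openness of $A_p$.

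\begin{lemma}[Improved generalized Jensen's inequality]\label{lem:improved}
Let $|Q|\le1$, $N\in\mathbb N$ and $0\le f\in L^1(Q)$, with $\rho_Q(f)\le1$ and $|\{f>0\}|\le2^{-N-2}|Q|$. If $\av f_Q\ge2^{n+2}\av g_Q$, then
\begin{equation}\label{eq:improved}
\Phi_Q(\av f_Q)\le cN^{1-p}\rho_Q(f).
\end{equation}
If instead $\rho_Q(g)\le1$, then \eqref{eq:improved} holds with the extra term $c\rho_Q(g)$ on the right.
\end{lemma}

\begin{proof}
Let $t:=\av f_Q>0$ with $t\ge2^{n+2}\av g_Q$, and let $t_k:=2^kt$ for $k=1,\dots,N$. The maximal dyadic subcubes $P$ with $\av f_P>t_k$ satisfy $\av f_P\le2^nt_k$. The integral of $f$ outside these cubes is at most $t_k|\{f>0\}|\le t|Q|/4$. The integral of $f$ over those of them with $\av g_P>t_k$ is at most $2^n\int_Qg\le t|Q|/4$. Let $E_k$ be the union of the remaining cubes. Then $\int_{E_k}f\ge t|Q|/2$, and \eqref{eq:J} applies on each of these cubes. Therefore
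\[
t_k|E_k|\ge2^{-n-1}t|Q|,\qquad\int_{E_k}\phi(x,t_k)\,dx\le K\rho_Q(f).
\]
The function $h:=\frac1N\sum_{k=1}^Nt_k\one_{E_k}$ satisfies $\av h_Q\ge2^{-n-1}t$ and $h\le\frac2N\max_kt_k\one_{E_k}$. Consequently,
\[
\Psi_Q(t)\le c\rho_Q(h)\le cN^{-p}\sum_{k=1}^N\int_{E_k}\phi(x,t_k)\,dx\le cN^{1-p}\rho_Q(f).
\]
Since $\rho_Q(f)\le1$, the infimum defining $\Psi_Q(t)$ may be restricted to functions of modular at most $1$. So $\Phi_Q(t)\le K\Psi_Q(t)$, and \eqref{eq:improved} follows. If $t<2^{n+2}\av g_Q$ and $\rho_Q(g)\le1$, then $\Phi_Q(t)\le c\Phi_Q(\av g_Q)\le c\rho_Q(g)$.
\end{proof}

\section{Sobolev--Poincar\'e Inequalities}\label{sec:poincare}

In this section $Q$ is a cube with $|Q|\le1$ and $\rho_Q(g)\le1$, and $r:=\ell(Q)$. Let $\mathcal D_k$ be the set of its dyadic subcubes of side length $2^{-k}r$, and let $P_k(x)\in\mathcal D_k$ be the one containing $x$. The classical Poincar\'e inequality and a telescoping sum give
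\begin{equation}\label{eq:chain}
|v(x)-\av v_{P_m(x)}|\le cr\sum_{k\ge m}2^{-k}\av{|\nabla v|}_{P_k(x)}
\end{equation}
for $v\in W^{1,1}(Q)$, $m\ge0$ and almost every $x\in Q$.

\begin{theorem}[Poincar\'e]\label{thm:poincare}
Let $v\in W^{1,1}(Q)$ with $\rho_Q(\nabla v)\le1$, and let $F:=\phi(\cdot,|\nabla v|)$. For every $\epsilon>0$,
\[
\rho_Q\Big(\frac{v-\av v_Q}r\Big)\le\epsilon\int_QF\,dx+c(\epsilon)|Q|\av{F^{1/2}}_Q^2+c\rho_Q(g).
\]
\end{theorem}

\begin{proof}
Let $f:=|\nabla v|$. By \eqref{eq:chain} and convexity, the left-hand side is at most
\[
c\sum_{k\ge0}2^{-k}I_k,\qquad I_k:=\sum_{P\in\mathcal D_k}\Phi_P(\av f_P).
\]
By \eqref{eq:additive}, $I_k\le K(\rho_Q(f)+\rho_Q(g))$ for all $k$. Fix $N\in\mathbb N$, and put $L:=2^{Nn+N+2}$ and $E:=\{F>L^2\av{F^{1/2}}_Q^2\}$. Then $|E|\le|Q|/L\le2^{-N-2}|P|$ for $P\in\mathcal D_k$ with $k\le N$. For these $k$ we apply Lemma~\ref{lem:improved} to $f\one_E$ and \eqref{eq:additive} to $f\one_{Q\setminus E}$, and obtain
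\[
I_k\le cN^{1-p}\rho_Q(f)+cL^2|Q|\av{F^{1/2}}_Q^2+c\rho_Q(g).
\]
After summation the coefficient of $\rho_Q(f)$ is $c(N^{1-p}+2^{-N})$, which is at most $\epsilon$ for large $N$.
\end{proof}

De Giorgi's iteration needs an inequality without an additive error. For the rest of this section we assume
\begin{equation}\label{eq:s}
g\in L^s_\loc(\R^n),\qquad s\ge1,\qquad s>(n-1)\Big(1-\frac pq\Big),
\end{equation}
and we write $\tau(Q):=\av{g^s}_Q^{1/s}$. For $T>0$ we define the \emph{good set}
\[
\mathcal G(Q,T):=\big\{x\in Q:\av g_{P_k(x)}\le2^{k(n-1)/s}\,T\text{ for all $k\ge0$}\big\}.
\]

\begin{theorem}[Sobolev inequality on the good set]\label{thm:sobolev}
Assume \eqref{eq:s}. There is $\sigma=\sigma(n,p,q,s)>0$ with the following property. Let $0\le v\in W^{1,1}(Q)$ with $\rho_Q(\nabla v)\le1$ and $\delta:=|\{v>0\}|/|Q|\le\frac12$. Then, for all $h,T>0$,
\[
\int_{\mathcal G(Q,T)}\phi\Big(x,\frac{(v-h)_+}r\Big)\,dx\le c\,\delta^\sigma\Big(1+\frac{rT}h\Big)^{q-p}\rho_Q(\nabla v).
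\]
\end{theorem}

\begin{proof}
We may assume $\delta>0$. Write $\mathcal G:=\mathcal G(Q,T)$. By \eqref{eq:s} we can fix $\epsilon\in(0,1)$ such that
\[
\sigma_0:=\min\Big\{p(1-\epsilon),\ q(1-\epsilon)-(q-p)\frac{n-1}s\Big\}>0.
\]
Let $\sigma:=\sigma_0/n$. Let $m\ge0$ be the largest integer with $2^{mn}\delta\le\frac12$, so that $2^{-m}\le c\delta^{1/n}$.

We first assume $v\le h$ and prove
\begin{equation}\label{eq:weak}
\int_{\mathcal G\cap\{v=h\}}\phi(x,h/r)\,dx\le c\,\delta^\sigma(1+rT/h)^{q-p}\rho_Q(\nabla v).
\end{equation}
We have $\av v_P\le h/2$ for all $P\in\mathcal D_m$. By \eqref{eq:chain}, for almost every $x\in\mathcal G$ with $v(x)=h$ there is $k\ge m$ such that $P:=P_k(x)$ satisfies
\[
t:=\av{|\nabla v|}_P\ge c_0\,2^{k(1-\epsilon)}h/r,
\]
where $c_0=c_0(n,\epsilon)\in(0,1]$. Indeed, otherwise the right-hand side of \eqref{eq:chain} would be less than $h/2$. Since $x\in\mathcal G$, we also have
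\[
\frac{\av g_P}t\le\frac{rT}{c_0h}\,2^{k(\frac{n-1}s-1+\epsilon)}.
\]
Now \eqref{eq:scaling} and \eqref{eq:loss} give
\[
\Phi_P(h/r)\le c\,2^{-kp(1-\epsilon)}\Phi_P(t)\le c\,2^{-k\sigma_0}(1+rT/h)^{q-p}\rho_P(\nabla v),
\]
and $2^{-k\sigma_0}\le c\delta^\sigma$. The maximal cubes among those just found are disjoint. Summing over them proves \eqref{eq:weak}.

For general $v$ we use Maz'ya's truncation. Let $a_j:=(2^j-1)h$ and $v_j:=\min\{(v-a_j)_+,2^jh\}$ for $j\ge0$. On $\{a_{j+1}\le v<a_{j+2}\}$ we have $v_j=2^jh$ and $(v-h)_+\le4\cdot2^jh$. These sets cover $\{v\ge h\}$. We apply \eqref{eq:weak} to $v_j$ at height $2^jh$ and use $\sum_j\rho_Q(\nabla v_j)\le\rho_Q(\nabla v)$.
\end{proof}

The exponent $n-1$ in the definition of $\mathcal G(Q,T)$ is chosen so that the complement has a small radial projection.

\begin{lemma}\label{lem:cutoff}
Let $\theta\in(0,1)$ and $T>0$ with $T^s\ge4\tau(Q)^s/\theta$. Then there is a Lipschitz function $\eta$ with $\one_{(1-\theta)Q}\le\eta\le\one_Q$ and
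\[
|\nabla\eta|\le\frac4{\theta r}\,\one_{\mathcal G(Q,T)}\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Up to a null set, $Q\setminus\mathcal G(Q,T)$ is the union of the maximal dyadic cubes $P$ with $\av g_P>(r/\ell(P))^{(n-1)/s}T$. By H\"older's inequality these satisfy $T^sr^{n-1}\ell(P)\le\int_Pg^s$. Hence $\sum_P\ell(P)\le r\tau(Q)^s/T^s\le\theta r/4$.

Let $x_0$ be the center of $Q$, and let $Z$ be the image of $\bigcup P$ under $x\mapsto|x-x_0|_\infty$. Then $|Z|\le\theta r/4$, so $I:=[\frac{(1-\theta)r}2,\frac r2]\setminus Z$ has measure at least $\theta r/4$. The function
\[
\eta(x):=\frac{|I\cap(|x-x_0|_\infty,\infty)|}{|I|}
\]
is constant on every $P$ and has the stated properties.
\end{proof}

\section{Regularity Results}\label{sec:regularity}

Let $W^{1,\phi}_\loc(\Omega)$ be the set of $u\in W^{1,1}_\loc(\Omega)$ such that $\phi(\cdot,|u|+|\nabla u|)\in L^1_\loc(\Omega)$. Such a function is a \emph{quasi-minimizer} of \eqref{eq:energy}, with constant $\kappa\ge1$, if
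\[
\int_{\{\psi\ne0\}}\phi(x,|\nabla u|)\,dx\le\kappa\int_{\{\psi\ne0\}}\phi(x,|\nabla(u+\psi)|)\,dx
\]
for all $\psi\in W^{1,\phi}_\loc(\Omega)$ with compact support in $\Omega$. Local minimizers are the case $\kappa=1$.

In this section $u$ is a quasi-minimizer. We call a cube $Q\Subset\Omega$ \emph{small} if $|Q|\le1$, $\rho_Q(g)\le1$ and $\rho_Q(\nabla u)\le1$. Subcubes of small cubes are small, and every point of $\Omega$ is the center of a small cube. We need the Caccioppoli inequality for an arbitrary cutoff function.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $k\in\R$, and let $v=(u-k)_+$ or $v=u-k$. If $0\le\eta\le1$ is Lipschitz with compact support in $\Omega$, then
\[
\int_{\{\eta=1\}}\phi(x,|\nabla v|)\,dx\le c\int_\Omega\phi(x,|v||\nabla\eta|)\,dx.
\]
\end{lemma}

\begin{proof}
Let $X$ be the integral on the right, and let $I(a):=\rho_{\{\eta\ge a\}}(\nabla v)$. For $\frac12\le a<b\le1$ we test with $\psi=-v\min\{(\eta-a)_+/(b-a),1\}$. This gives
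\[
I(b)\le2^q\kappa\big(I(a)-I(b)+(b-a)^{-q}X\big).
\]
Thus $I(b)\le\vartheta I(a)+(b-a)^{-q}X$ with $\vartheta=\vartheta(q,\kappa)<1$. The iteration lemma \cite[Lemma~6.1]{Giu} yields $I(1)\le cX$.
\end{proof}

\subsection{Higher Integrability}

We use the following form of Gehring's lemma, see \cite[Chapter~V, Proposition~1.1]{Gia83}.

\begin{theorem}[Giaquinta--Modica]\label{thm:gehring}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $0\le F\in L^1(Q_0)$ and $0\le G\in L^{1+\sigma}(Q_0)$ with $\sigma>0$. Suppose that
\[
\av F_Q\le\epsilon_0\av F_{2Q}+b\av{F^{1/2}}_{2Q}^2+\av G_{2Q}
\]
whenever $2Q\Subset Q_0$. Then there are $\delta\in(0,\sigma]$ and $c$, depending only on $n,b,\sigma$, such that for all these cubes
\begin{equation}\label{eq:gehring}
\av{F^{1+\delta}}_Q^{\frac1{1+\delta}}\le c\av F_{2Q}+c\av{G^{1+\delta}}_{2Q}^{\frac1{1+\delta}}.
\end{equation}
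\end{theorem}

\begin{theorem}[Local higher integrability]\label{thm:higher}
Let $\phi(\cdot,g)\in L^{1+\sigma}_\loc$ for some $\sigma>0$. Then $\phi(\cdot,|\nabla u|)\in L^{1+\delta}_\loc(\Omega)$ with $\delta=\delta(n,p,q,K,\kappa,\sigma)>0$. If $4Q$ is small, then \eqref{eq:gehring} holds for $F=\phi(\cdot,|\nabla u|)$ and $G=\phi(\cdot,g)$.
\end{theorem}

\begin{proof}
Let $2P$ be a small cube. Lemma~\ref{lem:cacc} with a standard cutoff function and Theorem~\ref{thm:poincare} give
\[
\av F_P\le c\epsilon\av F_{2P}+c(\epsilon)\av{F^{1/2}}_{2P}^2+c\av G_{2P}.
\]
We choose $\epsilon$ small and apply Theorem~\ref{thm:gehring} with $Q_0=4Q$.
\end{proof}

\subsection{Local Boundedness}

\begin{theorem}[Local boundedness]\label{thm:bounded}
Assume \eqref{eq:s}. Then $u\in L^\infty_\loc(\Omega)$. If $2Q$ is small, then
\[
\frac{\|u-\av u_{2Q}\|_{L^\infty(Q)}}{\ell(Q)}\le c\,\Phi_{2Q}^{-1}\Big(\int_{2Q}\phi(x,|\nabla u|)\,dx\Big)+c\,\av{g^s}_{2Q}^{1/s}.
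\]
\end{theorem}

The proof rests on the following lemma, in which $\sigma$ is the exponent from Theorem~\ref{thm:sobolev}.

\begin{lemma}\label{lem:degiorgi}
Assume \eqref{eq:s}. There is $\delta_*>0$ with the following property. Let $2Q$ be small, $r:=\ell(Q)$, $k\in\R$ and $H>0$ with $H\ge r\tau(2Q)$. Put
\[
\delta_0:=\frac{|2Q\cap\{u>k\}|}{|2Q|},\qquad Y_0:=\frac{\rho_{2Q}(\nabla(u-k)_+)}{\Psi_{2Q}(H/r)}.
\]
If $\delta_0\le\delta_*$ and $\delta_0^\sigma Y_0\le\delta_*$, then $u\le k+H$ almost everywhere in $Q$.
\end{lemma}

\begin{proof}
Note that $\Psi_{2Q}(H/r)>0$ by \eqref{eq:min}. For $i\ge0$ let $Q_i:=(1+2^{-i})Q$, $h_i:=2^{-i-1}H$ and $v_i:=(u-k-(1-2^{-i})H)_+$. Then $v_{i+1}=(v_i-h_i)_+$. The sequences
\[
\delta_i:=\frac{|Q_i\cap\{v_i>0\}|}{|2Q|},\qquad Y_i:=\frac{\rho_{Q_i}(\nabla v_i)}{\Psi_{2Q}(H/r)}
\]
are non-increasing. We take $\delta_*\le2^{-n-1}$, so that $v_i$ vanishes on at least half of $Q_i$.

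We have $Q_{i+1}=(1-\theta_i)Q_i$ with $\theta_i\ge2^{-i-2}$, and $\tau(Q_i)\le2^nH/r$. Hence Lemma~\ref{lem:cutoff} applies on $Q_i$ with $T_i:=2^{n+4+i}H/r$. We use the resulting cutoff function in Lemma~\ref{lem:cacc} and then apply Theorem~\ref{thm:sobolev}. Since $\ell(Q_i)T_i/h_i\le c4^i$, we obtain
\[
\rho_{Q_{i+1}}(\nabla v_{i+1})\le c\,2^{iq}\int_{\mathcal G(Q_i,T_i)}\phi\Big(x,\frac{(v_i-h_i)_+}{\ell(Q_i)}\Big)\,dx\le c\,8^{iq}\delta_i^\sigma\rho_{Q_i}(\nabla v_i).
\]
In other words,
\begin{equation}\label{eq:step1}
Y_{i+1}\le c\,8^{iq}\delta_i^\sigma Y_i.
\end{equation}
The classical Poincar\'e inequality gives
\[
h_i\delta_{i+1}|2Q|\le\int_{Q_i}v_i\,dx\le cr\int_{Q_i}|\nabla v_i|\,dx.
\]
So the mean of $|\nabla v_i|\one_{Q_i}$ over $2Q$ is at least $c^{-1}2^{-i}\delta_{i+1}H/r$. By the definition of $\Psi_{2Q}$ and \eqref{eq:scaling},
\begin{equation}\label{eq:step2}
\delta_{i+1}\le c\,2^iY_i^{1/q}.
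\end{equation}
Together, \eqref{eq:step1} and \eqref{eq:step2} imply
\[
Y_{i+2}\le c\,(8^q2^\sigma)^iY_i^{1+\sigma/q},\qquad Y_1\le c\,\delta_*.
\]
If $\delta_*$ is small, then \cite[Lemma~7.1]{Giu}, applied to $(Y_{2j+1})_j$, shows that $Y_i$ tends to zero. By \eqref{eq:step1} the decay is in fact faster than any geometric rate along this subsequence, because the recursion is superlinear. Hence \eqref{eq:step2} and monotonicity give $\delta_i\to0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $r:=\ell(Q)$. Take any $t>0$ with $t\ge\tau(2Q)$ and $\Phi_{2Q}(t)\ge\rho_{2Q}(\nabla u)$. Since $\rho_{2Q}(\nabla u)\le1$, inequality \eqref{eq:min} gives
\[
\Psi_{2Q}(\av{|\nabla u|}_{2Q})\le\rho_{2Q}(\nabla u)\le K\Psi_{2Q}(t).
\]
Thus $\av{|\nabla u|}_{2Q}\le Kt$. Let $H:=rt$ and $k:=\av u_{2Q}+\Lambda rt$. Then $Y_0\le K$, and $\delta_0\le c/\Lambda$ by the inequalities of Poincar\'e and Chebyshev. For a large constant $\Lambda$, Lemma~\ref{lem:degiorgi} gives $u\le\av u_{2Q}+(\Lambda+1)rt$ in $Q$. The same argument applies to $-u$.
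\end{proof}

\subsection{Continuity}

Let $Q(x,r)$ be the cube with center $x$ and side length $r$. We define
\[
\Sigma:=\Big\{x\in\R^n:\limsup_{r\to0}r^{s-n}\int_{Q(x,r)}g^s\,dy>0\Big\}.
\]
This set does not depend on $u$.

\begin{theorem}[Continuity]\label{thm:continuity}
Assume \eqref{eq:s}. Then $u$ has a representative that is continuous at every point of $\Omega\setminus\Sigma$. Moreover:
\begin{enumerate}
\item[(a)] if $s<n$, then $\mathcal H^{n-s}(\Sigma)=0$;
\item[(b)] if $s\ge n$, then $\Sigma$ is empty;
\item[(c)] if $s>n$, then $u\in C^{0,\alpha}_\loc(\Omega)$ with $\alpha=\alpha(n,p,q,K,\kappa,s)>0$.
\end{enumerate}
\end{theorem}

For $s\ge n$ the inequalities in \eqref{eq:s} hold automatically, so (b) and (c) need no restriction on $p$ and $q$. The theorem follows from a decay estimate for the essential oscillation.

\begin{lemma}\label{lem:decay}
Assume \eqref{eq:s}. There is $\gamma\in(0,1)$ such that, whenever $4Q$ is small,
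\[
\osc_Qu\le\gamma\osc_{4Q}u+c\,\ell(Q)\,\tau(4Q).
\]
\end{lemma}

\begin{proof}
Let $r:=\ell(Q)$, $\omega:=\osc_{4Q}u$ and $m:=\operatorname{ess\,sup}_{4Q}u$. These are finite by Theorem~\ref{thm:bounded}, and we may assume $\omega>0$. Replacing $u$ by $-u$ if necessary, we may also assume that $u\le m-\omega/2$ on at least half of $2Q$. Let $H_j:=2^{-j}\omega$ and $k_j:=m-H_j$. By Lemma~\ref{lem:cacc},
\begin{equation}\label{eq:Ej}
E_j:=\rho_{2Q}(\nabla(u-k_j)_+)\le c\min\{\Phi_{4Q}(H_j/r),1\}.
\end{equation}
We will fix constants $\delta\in(0,1)$, $N\in\mathbb N$ and $\Lambda\ge2^n$ below. Let $J:=2^{N+2}$. We may assume
\begin{equation}\label{eq:large}
\delta H_{J+2}\ge\Lambda r\tau(4Q),
\end{equation}
since otherwise $\omega\le cr\tau(4Q)$ and the lemma holds.

We claim that, for $N=N(\delta)$ large,
\begin{equation}\label{eq:shrink}
|2Q\cap\{u>k_{J+1}\}|\le\delta|2Q|.
\end{equation}
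Suppose not. The sets $D_j:=2Q\cap\{k_j<u<k_{j+1}\}$, $1\le j\le J$, are disjoint, so one of them has $|D_j|\le2^{-N-2}|4Q|$. Let $f:=|\nabla u|\one_{D_j}$. The Poincar\'e inequality for $\min\{(u-k_j)_+,H_{j+1}\}$ on $2Q$ gives $\av f_{4Q}\ge c_1\delta H_j/r$ with $c_1=c_1(n)\in(0,1]$. We set $\Lambda:=2^{n+2}/c_1$. Then $\av f_{4Q}\ge2^{n+2}\av g_{4Q}$ by \eqref{eq:large}. Lemma~\ref{lem:improved} and \eqref{eq:Ej} yield
\[
(c_1\delta)^q\Phi_{4Q}(H_j/r)\le\Phi_{4Q}(\av f_{4Q})\le cN^{1-p}E_j\le cN^{1-p}\Phi_{4Q}(H_j/r).
\]
This is impossible for large $N$, which proves \eqref{eq:shrink}.

We now use Lemma~\ref{lem:degiorgi} with $k=k_{J+1}$ and $H=H_{J+2}$. By \eqref{eq:large}, $H/r\ge2^n\tau(4Q)\ge\tau(2Q)$. Extension by zero shows that $\Psi_{4Q}(2^{-n}t)\le\Psi_{2Q}(t)$. Hence \eqref{eq:Ej} and \eqref{eq:min} give
\[
E_{J+1}\le c\Psi_{4Q}(H/r)\le c_2\Psi_{2Q}(H/r),
\]
where $c_2$ does not depend on $\delta$ or $N$. We fix $\delta\le\delta_*$ with $c_2\delta^\sigma\le\delta_*$. Then $u\le m-2^{-J-2}\omega$ in $Q$, and the lemma holds with $\gamma=1-2^{-J-2}$.
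\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Let $x\in\Omega$ and $\omega(r):=\osc_{Q(x,r)}u$. For small $r$, Lemma~\ref{lem:decay} gives
\[
\omega(r)\le\gamma\,\omega(4r)+c\Big(r^{s-n}\int_{Q(x,4r)}g^s\,dy\Big)^{1/s}.
\]
If $x\notin\Sigma$, then $\omega(r)\to0$. So the representative $y\mapsto\lim_{r\to0}\operatorname{ess\,sup}_{Q(y,r)}u$ is continuous at $x$. Statement (a) is a general property of the locally integrable function $g^s$, see \cite[Section~2.4.3]{EG}, and (b) is clear. If $s>n$, the last term is at most $Cr^{1-n/s}$, locally uniformly in $x$. Iteration then gives (c).
\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section $p<q$. We prescribe the minimizer $u$ and a divergence-free flux $b$ parallel to $\nabla u$, and only then define the integrand. For the linear problem of finding a conductivity for a given gradient field, see \cite{BMT}. We write $L^p(w)$ for the space with norm $(\int|f|^pw\,dx)^{1/p}$.

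\begin{lemma}\label{lem:realize}
Let $w\in A_p(\R^n)$, let $\Omega$ be bounded, and let $u\in W^{1,1}(\Omega)$. Let $b\in L^1(\Omega;\R^n)$ satisfy $\dv b=0$ in the sense of distributions. Suppose that, almost everywhere in $\Omega$, $\nabla u\ne0$, $b$ is a positive multiple of $\nabla u$, and $|b|\le w|\nabla u|^{p-1}$. Suppose also that
\begin{equation}\label{eq:g}
g:=\one_\Omega\Big(\frac{w|\nabla u|^{q-1}}{|b|}\Big)^{\frac1{q-p}}\in L^p(w).
\end{equation}
Then there is $\phi\in\mathcal Y(p,q)$ such that:
\begin{enumerate}
\item[(a)] $L^\phi(\R^n)=L^p(w)$ with equivalent norms, so $M$ is bounded on $L^\phi(\R^n)$;
\item[(b)] $2g$ is a Jensen threshold for $\phi$;
\item[(c)] $u$ is a local minimizer of \eqref{eq:energy}, and $\phi(\cdot,|\nabla u|)\ge|b||\nabla u|/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\phi$ by $\phi(x,0)=0$ and
\[
\phi'(x,t):=w(x)t^{p-1}\min\big\{1,(t/g(x))^{q-p}\big\},
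\]
where the minimum is $1$ if $g(x)=0$. Then $\phi'/t^{p-1}$ is non-decreasing and $\phi'/t^{q-1}$ is non-increasing, so $\phi\in\mathcal Y(p,q)$. Moreover, $\phi(x,t)\le w(x)t^p$ for all $t$, and $w(x)t^p\le q\phi(x,t)$ for $t\ge g(x)$. Since $g\in L^p(w)$, this proves (a).

If $\av f_Q\ge2\av g_Q$, then $\av f_Q\le2\av{f\one_{\{f>g\}}}_Q$. The $A_p$ condition gives
\[
\Phi_Q(\av f_Q)\le\av f_Q^p\int_Qw\,dx\le2^p[w]_{A_p}\int_{Q\cap\{f>g\}}f^pw\,dx\le2^pq[w]_{A_p}\rho_Q(f),
\]
which is (b).

The bound on $|b|$ means that $|\nabla u|\le g$. Hence $\phi'(x,|\nabla u|)=|b|$, which gives the inequality in (c). It also follows that $\nabla u\in L^p(w)$ and $b\in L^{p'}(w^{1-p'})$ on $\Omega$. By the weighted Poincar\'e inequality, $u\in W^{1,\phi}_\loc(\Omega)$. Let $\psi\in W^{1,\phi}_\loc(\Omega)$ have compact support. Since $w\in A_p$, the mollifications of $\nabla\psi$ converge in $L^p(w)$, so $\int_\Omega b\cdot\nabla\psi\,dx=0$. By convexity,
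\[
\phi(x,|\nabla u+\nabla\psi|)\ge\phi(x,|\nabla u|)+b\cdot\nabla\psi.
\]
Integration shows that $u$ is a local minimizer.
\end{proof}

From now on we write $x=(z,y)\in\R\times\R^d$ with $d:=n-1$.

\subsection{Unbounded Minimizers}

\begin{theorem}\label{thm:unbounded}
Let $1\le s<(n-1)(1-\frac pq)$ and $\Omega=(0,1)^n$. There are $\phi\in\mathcal Y(p,q)$ and a local minimizer $u$ with the following properties. The operator $M$ is bounded on $L^\phi(\R^n)$, the function $\phi$ has a Jensen threshold in $L^s(\R^n)$, and $u$ is essentially unbounded near every point of a set of measure at least $\frac12$.
\end{theorem}

As in \cite{Gia87,Mar,FSS}, the large values of $u$ are carried along lines. Our building block is a thin tube with a conducting core, an insulating shell and a conducting outer ring. The flux through the shell is balanced inside the tube, so the solution outside is not disturbed.

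\begin{lemma}\label{lem:tube}
Let $B\subset\R^d$ be a ball of radius $\epsilon<1$, let $T:=(0,1)\times B$, and let $H\ge1$. There are a Lipschitz function $v\ge0$ on $\R^d$, vanishing outside $B$, and a divergence-free field $b$ on $(0,1)\times\R^d$, vanishing outside $T$, with the following properties. We have $v\ge H/3$ on $\frac13B$. Almost everywhere in $T$, the field $b$ is a positive multiple of $\nabla(z+v(y))$, and
\[
1\le|\nabla(z+v(y))|\le2H/\epsilon,\qquad\epsilon/c_d\le|b|\le c_d,
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $B$ be centered at $0$, and put $r:=|y|/\epsilon$ and $e:=y/|y|$. Define
\[
\beta(r):=\begin{cases}r,&0<r<\frac13,\\ H/\epsilon^2,&\frac13\le r\le\frac23,\\ 1-r,&\frac23<r<1,\end{cases}
\qquad\theta(r):=\int_{1/3}^r\frac{d\xi}{\beta(\xi)},
\]
and $F(\xi):=\min\{\exp(d\xi),\exp(-\xi)\}$. For $r<1$ we set
\[
v(y):=\epsilon^2\int_r^1\beta(\xi)\,d\xi,\qquad
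b:=\frac{F(z+\theta(r))}{r^{d-1}\beta(r)}\,\big(1,-\epsilon\beta(r)e\big).
\]
Since $\nabla(z+v)=(1,-\epsilon\beta e)$, the claims on $v$ and on the direction of $b$ are clear.

We have $\theta=\log(3r)$ for $r<\frac13$, then $0\le\theta\le\frac13$ for $\frac13\le r\le\frac23$, and $\theta=\theta(\frac23)-\log(3(1-r))$ for $r>\frac23$. So for $0<z<1$ the factor $F(z+\theta(r))$ is comparable to $r^d$, $1$ and $1-r$ in these three ranges. Thus $|b|$ is comparable to $1$, $\epsilon$ and $1$, respectively.

The first component of $b$ is Lipschitz in $z$, with derivative $r^{1-d}F'(z+\theta)/\beta$. The second component, $-\epsilon r^{1-d}F(z+\theta)e$, is linear in $y$ near $y=0$ and is $O(1-r)$ near $r=1$. Its extension by zero is Lipschitz, with $y$-divergence $-r^{1-d}F'(z+\theta)/\beta$ in $T$. Hence $\dv b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $\gamma:=q/(q-p)$. By assumption, $\gamma\le\gamma s<d$.

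We choose balls $B_j=B(y_j,\epsilon_j)$, $j\ge1$, inductively. Fix a dense sequence in $(0,1)^d$, and let $y_j$ be its first member outside $\bigcup_{i<j}\overline{2B_i}$. Choose $\epsilon_j<1$ so small that $\overline{2B_j}$ lies in $(0,1)^d$ and does not meet the earlier balls $\overline{2B_i}$, and that
\begin{equation}\label{eq:radii}
|2B_j|\le2^{-j-1},\qquad C_j\,\epsilon_j^{d-\gamma s}\le2^{-j}.
\end{equation}
Here $C_j$ is a number that appears below and depends only on $j,n,p,q,s$. Let
\[
W(y):=1+\sum_j2^{-j}\max\{|y-y_j|,\epsilon_j\}^{-\gamma},\qquad w(z,y):=W(y)^{1-p}\le1.
\]
Since $\gamma<d$, the summands are $A_1$ weights with a common constant, and the series converges in $L^1_\loc$. So $W\in A_1$ and $w\in A_p(\R^n)$. For $y\in B_j$ and $i\ne j$ we have $|y-y_i|\ge\epsilon_j$. Hence $2^{-j}\epsilon_j^{-\gamma}\le W\le2\epsilon_j^{-\gamma}$ on $B_j$. With $w_j:=(2\epsilon_j^{-\gamma})^{1-p}$ this reads
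\[
w_j\le w\le2^{(j+1)(p-1)}w_j\qquad\text{on }T_j:=(0,1)\times B_j.
\]

Let $v_j$ and $b_j$ be given by Lemma~\ref{lem:tube} for $B_j$ and $H=j$. Define
\[
u:=z+\sum_jv_j(y),\qquad b:=w\,\one_{\Omega\setminus\bigcup_jT_j}\,(1,0)+\sum_j\frac{w_j}{c_d}\,b_j.
\]
The first term of $b$ does not depend on $z$, so every term is divergence-free in $\Omega$. Moreover, $|b|\le w\le w|\nabla u|^{p-1}$. The function $g$ from \eqref{eq:g} equals $1$ in $\Omega$ outside the tubes. On $T_j$ it satisfies
\[
g^{q-p}\le c_d^2\,2^{(j+1)(p-1)}(2j)^{q-1}\epsilon_j^{-q}.
\]
So there $g$ is at most $\epsilon_j^{-\gamma}$ times a number that does not depend on the radii. Therefore
\[
\int_{T_j}(g^s+wg^p)\,dx\le\frac{C_j}2\big(\epsilon_j^{d-\gamma s}+\epsilon_j^{d+\gamma(p-1)-\gamma p}\big)\le2^{-j}
\]
by \eqref{eq:radii}. Thus $g\in L^s\cap L^p(w)$. Since $|\nabla v_j|\le g$ on $T_j$, the series for $u$ converges in $W^{1,1}(\Omega)$. Now Lemma~\ref{lem:realize} provides $\phi$.

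Let $E:=(0,1)^d\setminus\bigcup_j\overline{2B_j}$, so that $|E|\ge\frac12$. Every member of the dense sequence lies in some $\overline{2B_j}$, and $\epsilon_j\to0$. Hence every neighborhood of a point of $E$ contains infinitely many $B_j$. Since $u\ge j/3$ on $(0,1)\times\frac13B_j$, the function $u$ is essentially unbounded near every point of $(0,1)\times E$.
\end{proof}

\subsection{Discontinuous Minimizers}

\begin{theorem}\label{thm:discontinuous}
Let $n\ge2$ and $p<q$. There are $\phi\in\mathcal Y(p,q)$ and a bounded local minimizer $u$ on a ball around $0$ with the following properties. The operator $M$ is bounded on $L^\phi(\R^n)$, and $\phi$ has a Jensen threshold that lies in $L^s(\R^n)$ for every $s<n$. No representative of $u$ is continuous at $0$, and $\phi(\cdot,|\nabla u|)$ is not in $L^{1+\delta}$ near $0$ for any $\delta>0$.
\end{theorem}

The geometry is that of Zhikov's checkerboard \cite{Zhi}, see also \cite{ELM}: two conducting cones are separated by an insulating belt. Here the contrast between them is only logarithmic.

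\begin{proof}
Fix $m\ge1$ with $m(n-1)>(2p-1)q/(q-p)$. Let $t_0:=\exp(-2m)$, $\Omega:=B(0,t_0)$ and $L(t):=\log(1/\min\{t,t_0\})$. Implicit constants may depend on $n,p,q,m$. For $0<t<t_0$ put
\[
\alpha(t):=1+L(t)^{-1},\qquad\beta(t):=L(t)^{-m}.
\]

\emph{Step 1: two orthogonal families of curves.} For $\chi\in\{\alpha,\beta\}$ we have $0<t\chi'/\chi\le\frac12$. Define $P_\chi$ by $P_\chi(0)=0$ and $P_\chi'(t)=t/(1-t\chi'(t)/\chi(t))$, so that $t\le P_\chi'(t)\le2t$. For $0\le a\le t<t_0$ let $U_\chi(a,t):=a\chi(t)/t$, and let $N_\chi(a,t)$ be the solution $N$ of
\[
\tfrac12N^2+P_\chi(N)=\tfrac12a^2+P_\chi(t).
\]
Then $t/2\le N_\chi\le t$ and $N_\chi(t,t)=t$. In the variables $(a,t)$,
\begin{equation}\label{eq:orthogonal}
\nabla U_\chi=\frac{\chi(t)}{tP_\chi'(t)}\big(P_\chi'(t),-a\big),\qquad
\nabla N_\chi=\frac{(a,P_\chi'(t))}{N_\chi+P_\chi'(N_\chi)}.
\end{equation}
These gradients are orthogonal, with $|\nabla U_\chi|\eqsim\chi(t)/t$ and $|\nabla N_\chi|\eqsim1$.

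\emph{Step 2: the function and its flux.} Let $r:=|y|$. For $z\ge0$ define $u$ and an auxiliary function $\lambda$ by
\begin{alignat*}{3}
u&:=\alpha(N_\beta(r,z)),&\qquad\lambda&:=U_\beta(r,z)&\qquad&\text{if }r\le z,\\
u&:=U_\alpha(z,r),&\lambda&:=\beta(N_\alpha(z,r))&&\text{if }z\le r.
\end{alignat*}
The definitions agree for $z=r$. Extend $u$ as an odd function of $z$, and $\lambda$ as an even one. Both are locally Lipschitz in $\Omega\setminus\{0\}$. We have $|u|\le2$, with $u\ge1$ in the cone $\{z>r\}$ and $u\le-1$ in the cone $\{z<-r\}$. So $u$ has no representative that is continuous at $0$. Let
\[
b:=(\lambda/r)^{n-2}\big(\partial_r\lambda,\ -\partial_z\lambda\;y/r\big).
\]
By \eqref{eq:orthogonal}, for $z>0$ the $(z,r)$-components of both $b$ and $\nabla u$ are positive multiples of $(P_\beta'(z),r)$ in the cone, and of $(P_\alpha'(r),-z)$ in the belt $\{|z|<r\}$. By symmetry, $b$ is a positive multiple of $\nabla u$ almost everywhere. With $R:=|x|$ and $L:=L(R)$ we find
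\begin{alignat*}{3}
|\nabla u|&\eqsim R^{-1}L^{-2},&\qquad|b|&\eqsim R^{1-n}L^{-m(n-1)}&\qquad&\text{in the cones},\\
|\nabla u|&\eqsim R^{-1},&|b|&\eqsim R^{1-n}L^{-m(n-1)-1}&&\text{in the belt}.
\end{alignat*}
In particular, $u\in W^{1,1}(\Omega)$ and $b\in L^1(\Omega;\R^n)$.

With $S:=\lambda^{n-1}/(n-1)$ we have $b=r^{2-n}(\partial_rS,-\partial_zS\,y/r)$. Hence $\dv b=0$ in the sense of distributions on $\{r>0\}$. Near the points of the axis other than $0$, the field
\[
b=\Big(\frac{\beta(|z|)}{|z|}\Big)^{n-1}\Big(1,\frac{\operatorname{sign}(z)\,y}{P_\beta'(|z|)}\Big)
\]
is smooth, so it is divergence-free there too. Finally, $t^{-1}\int_{\{t<R<2t\}}|b|\,dx\to0$ as $t\to0$. A cutoff argument gives $\dv b=0$ in all of $\Omega$.

\emph{Step 3: the weight.} Let
\[
w(x):=C\,R^{p-n}L^{-m(n-1)+2(p-1)}\qquad\text{on }\R^n.
\]
Since $-n<p-n<n(p-1)$, this is an $A_p$ weight. For a large constant $C$, the table above shows that
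\[
L^{-(2p-1)}\lesssim\frac{|b|}{w|\nabla u|^{p-1}}\le1\qquad\text{in }\Omega.
\]
So the function $g$ from \eqref{eq:g} satisfies
\[
g\lesssim R^{-1}L^{\frac{2p-1}{q-p}},\qquad
wg^p\lesssim R^{-n}L^{-m(n-1)-1+\frac{(2p-1)q}{q-p}}.
\]
Thus $g\in L^s$ for all $s<n$, and $g\in L^p(w)$ by the choice of $m$. Lemma~\ref{lem:realize} provides $\phi$, and
\[
\phi(x,|\nabla u|)\gtrsim|b||\nabla u|\gtrsim R^{-n}L^{-m(n-1)-2}.
\]
The right-hand side is not in $L^{1+\delta}$ near $0$ for any $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $(n-2)q\le(n-1)p$ is equivalent to $(n-1)(1-\frac pq)\le1$. If it holds, then the threshold from Theorem~\ref{thm:threshold} satisfies \eqref{eq:s}, because its exponent $s$ is strictly larger than $1$. So (a) follows from Theorems~\ref{thm:bounded} and~\ref{thm:continuity}. If it fails, then Theorem~\ref{thm:unbounded} applies with $s=1$ and gives (b).

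If $p=q$, then $\phi(x,t)=w(x)t^p$, and $w\in A_p$ by Muckenhoupt's theorem. So $g=0$ is a threshold, and Theorems~\ref{thm:higher} and~\ref{thm:continuity} apply. The rest of (c) is Theorem~\ref{thm:discontinuous}.
\end{proof}

Theorems~\ref{thm:bounded} and~\ref{thm:unbounded} leave one value of $s$ undecided. This value plays no role in Theorem~\ref{thm:main}.

\begin{question*}
Let $s=(n-1)(1-\frac pq)\ge1$, and let $\phi$ have a Jensen threshold in $L^s_\loc$. Are all local minimizers of \eqref{eq:energy} locally bounded?
\end{question*}

\end{document}
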